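# Signed Quadratic Differentials and the Full Stability Space of a Graded Skew-gentle Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the entire space of stability conditions of a smooth graded skew-gentle algebra with a moduli space of signed quadratic differentials, in which the exponential singularity at a binary may degenerate to a simple pole. When the surface has genus zero, or enough marked points, we deduce that this space is contractible and determine it as a complex manifold. For quivers of types $D_n$ and $\widetilde D_n$ it is $\mathbb C^n$ and $\mathbb C^{n+1}$.

## 1. Introduction

The stability conditions on a triangulated category form a complex manifold [B]. For categories attached to surfaces, components of this manifold have been described by quadratic differentials [BS, HKK]. Such a description leaves two questions open: whether there are further components, and what the manifold is globally. In this paper we study both questions for graded skew-gentle algebras.

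### 1.1. Topological Fukaya categories and their stability spaces

For graded gentle algebras, Haiden–Katzarkov–Kontsevich [HKK] identified the moduli space of framed differentials with exponential singularities with a union of components of the stability space. They computed it for the disc and the annulus. Takeda [T] proved that a fully stopped surface has no other components. For graded skew-gentle algebras, Lu–Qiu–Wu [LQW] treated one component, the principal one, using the surfaces with binary of Qiu–Zhang–Zhou [QZZ].

On the topological side, the stability space is contractible for Dynkin quivers [QW] and connected for acyclic quivers [OW]. An approach to contractibility for gentle algebras is proposed in [Q]. Chen–Huang–Qiu–Yu [CHQY] found non-contractible components using meromorphic differentials in genus one.

### 1.2. Quadratic differentials and stability conditions

We work over an algebraically closed field $\mathbf k$ of characteristic different from $2$. Let $\mathbf S$ be a graded marked surface of genus $g$ with $b\ge1$ boundary components, $m$ open marked points and $p\ge0$ punctures. As in [LQW], all marked points lie on the boundary, and every boundary component carries some. We exclude the unpunctured disc, which is settled in [HKK]. Let $\Lambda$ be an associated graded skew-gentle algebra and put $\mathcal D=\operatorname{per}\Lambda=\mathcal D^b(\Lambda)$.

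We define a space $\mathrm{FQuad}^{\pm}(\mathbf S)$ of framed differentials with an exponential singularity for each boundary component. Near a puncture $P$ they have the form
$$\exp(t_P^2/z)\,u(z)\,\frac{dz^2}{z},\qquad u(0)\neq0 .$$
The square root $t_P$ is part of the data, and it may vanish.

**Theorem 1.1** (Theorem 6.2). *The space $\mathrm{FQuad}^{\pm}(\mathbf S)$ is smooth, and there is a biholomorphism*
$$\iota:\mathrm{FQuad}^{\pm}(\mathbf S)\longrightarrow\mathrm{Stab}(\mathcal D)$$
*onto the whole space of stability conditions. Central charges correspond to periods.*

**Theorem 1.2** (Section 7).

1. *If $m-b\ge 2g-1$, in particular if $g=0$, then $\mathrm{Stab}(\mathcal D)$ is non-empty and contractible for every grading. If moreover $2g-2+b+p>0$, it is biholomorphic to $\mathrm{Teich}_{g,b+p}\times\mathbb C^{m+p+1-g}$.*
2. *For a quiver of type $D_n$ the stability space is $\mathbb C^n$, the base of the universal unfolding of the $D_n$ singularity. For type $\widetilde D_n$ it is $\mathbb C^{n+1}$.*
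3. *For every $b\geq1$ there is a graded gentle algebra with $g=1$ and $m=b$ whose stability space is homotopy equivalent to an infinite wedge of $(b-1)$-spheres.*

Thus the bound in (1) is sharp in genus one. We do not know whether it is sharp in higher genus.

The locus where all $t_P\neq0$ is the moduli space of [LQW]. The main theorem there asserts that a component of this locus maps onto a component of $\mathrm{Stab}(\mathcal D)$. This needs a correction, because the divisors $t_P=0$ must be added. In type $D_n$ the locus is $\mathbb C^{n-1}\times\mathbb C^*$, whereas the stability space is contractible by [QW]. Our proofs do not use the results of [LQW].

### 1.3. Silting objects and finite hearts

Theorem 1.1 rests on two results. The first classifies all silting objects of $\mathcal D$, whether or not they are reachable by mutation (Theorem 4.2). The second says that every stability condition has a finite heart after a generic rotation (Theorem 5.1), as is known for acyclic quivers [OW]. To prove it, we attach a geodesic current to each rotation of a stability condition. For $p=0$ this gives a new proof of Takeda's theorem.

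Several ideas come from earlier work. Signs, simple poles and self-folded configurations play the same roles as in [BS, FST]. Our description of objects is a version of those in [AP, QZZ], and silting objects of gentle algebras were classified in [APS]. Currents are constructed from smoothing inequalities in [MT], and Proposition 5.3 is modelled on the systole theorem of [BIPP]. Regarding an exponential singularity as a pole of $d\log\varphi$ goes back to [HKK]. Hyperplane arrangements are used in genus one in [CHQY].

### 1.4. Contents

- Section 2 recalls silting objects, stability conditions and the algebra $\Lambda$.
- Section 3 attaches objects to arcs on the surface with binary.
- Section 4 classifies silting objects.
- Section 5 shows that generic hearts are finite.
- Sections 6 and 7 prove Theorems 1.1 and 1.2.

## 2. Preliminaries

### 2.1. Hearts and silting objects

Let $\mathcal D$ be the perfect category of a smooth and proper dg algebra, with Euler form $\chi$. Write $\operatorname{Hom}^d(X,Y)=\operatorname{Hom}(X,Y[d])$. An object $T$ is *presilting* if $\operatorname{Hom}^{>0}(T,T)=0$, and *silting* if in addition $\operatorname{thick}T=\mathcal D$. A heart is *finite* if it has finite length and finitely many simples. We use three known facts.

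**(S1)** [AI, KN] A silting object $T$ defines a finite heart $\mathcal H_T=\{X:\operatorname{Hom}^{\neq0}(T,X)=0\}$. Its simples and the indecomposable summands of $T$ are dual bases of $K_0(\mathcal D)$ under $\chi$. If $\operatorname{Hom}^{>0}(T,T')=0$, then the aisle of $T$ contains that of $T'$.

**(S2)** [KN] If $\mathcal H$ is a finite heart with simples $S_i$, there are $T_i\in\mathcal D$ with $\operatorname{Hom}^*(T_i,S_j)=\delta_{ij}\mathbf k$.

Indeed, [KN] lifts the simple modules over the cohomology of $\operatorname{REnd}(\bigoplus S_i)$ to dg modules. These are perfect by smoothness, and we apply the inverse Serre functor. Since $\operatorname{Hom}^{\ne0}(T_i,\mathcal H)=0$, each $T_i$ lies in the aisle of $\mathcal H$, and $\bigoplus T_i$ is presilting.

**(S3)** [IY, §3] Let $T$ be presilting and let
$$\mathcal Z=\{X:\operatorname{Hom}^{>0}(T,X)=0=\operatorname{Hom}^{>0}(X,T)\}.$$
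Then $\mathcal Z/[T]\to\mathcal D/\operatorname{thick}T$ is an equivalence. For $X\in\mathcal Z$ and $d>0$, the quotient functor is surjective on $\operatorname{Hom}^d(X,X)$.

### 2.2. Stability conditions

Stability conditions $\sigma=(Z,\mathcal P)$ are assumed to have the support property with respect to $K_0(\mathcal D)$. Let $\mathbb H$ be the open upper half-plane.

**Lemma 2.1.** *Let $\Theta=\Theta+1\subset\mathbb R$ be dense, and let $Z:K_0(\mathcal D)\to\mathbb C$ be additive. Let $(T_\theta)_{\theta\in\Theta}$ be silting objects with $T_{\theta+1}=T_\theta[1]$ and $\operatorname{Hom}^{>0}(T_\theta,T_{\theta'})=0$ for $\theta\le\theta'$. Suppose $Z$ sends the simples of $\mathcal H_\theta=\mathcal H_{T_\theta}$ into $e^{i\pi\theta}\mathbb H$. Then there is a stability condition $(Z,\mathcal P)$ with $\mathcal P(\theta,\theta+1]=\mathcal H_\theta$ for all $\theta\in\Theta$.*

*Proof.* For a single $\theta$ such a stability condition exists and is unique, since $\mathcal H_\theta$ is finite. Let $\theta<\theta'<\theta+1$. By (S1), $\mathcal H_{\theta'}$ is the tilt of $\mathcal H_\theta$ at the torsion pair $(\mathcal H_\theta\cap\mathcal H_{\theta'},\ \mathcal H_\theta\cap\mathcal H_{\theta'}[-1])$.

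Non-zero objects of the first class have phase greater than $\theta'$, and those of the second have phase less than $\theta'$. The classes are closed under quotients and subobjects respectively, so they lie in $\mathcal P(\theta',\theta+1)$ and $\mathcal P(\theta,\theta')$. Hence $\mathcal H_{\theta'}\subset\mathcal P(\theta',\theta'+1]$, and nested hearts are equal. ∎

For $X\in\mathcal D$ with semistable factors $X_j$, put
$$\rho_\theta(X)=\sum_j|\operatorname{Im}e^{-i\pi\theta}Z(X_j)|,\qquad \operatorname{mass}(X)=\sum_j|Z(X_j)|.$$
The function $\rho_\theta$ is the sum of $\operatorname{Im}e^{-i\pi\theta}Z$ over the cohomology objects for the heart $\mathcal P(\theta,\theta+1]$. It is therefore shift-invariant, additive on direct sums and subadditive on triangles. For $\theta-\theta'\notin\mathbb Z$,
$$|\sin\pi(\theta-\theta')|\cdot\operatorname{mass}\ \le\ \rho_\theta+\rho_{\theta'}. \tag{2.1}$$

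### 2.3. Graded skew-gentle algebras

Let $\mathbf S$ be compact, connected and oriented. Its $i$-th boundary component carries $k_i\ge1$ open marked points, alternating with $k_i$ closed ones. Write $\mathbf M$ for the set of open marked points, so $m=\sum k_i$. The *grading* is a line field $\eta$ which, near each puncture, is the horizontal foliation of $dz^2/z$.

We use the conventions of [HKK, §2.1]. A graded curve carries a *phase* $\theta$, a continuous real lift of its angle with $\eta$ in units of $\pi$. The shift $[1]$ adds $1$ to the phase. There are two kinds of *oriented intersection* from $c$ to $c'$.

- A crossing has index $\lceil\theta-\theta'\rceil$. Its indices in the two directions add up to $1$.
- There is an *angle* at a common endpoint if $c'$ follows $c$ counterclockwise. Its index is $\theta-\theta'+\alpha$, where $\pi\alpha$ is the rotation, relative to $\eta$, of the radial direction along a small arc from $c$ to $c'$.

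Indices of adjacent angles add. If a region $R$ bounded by graded arcs has $q$ interior punctures and corners of indices $d_j$, the Poincaré–Hopf formula gives
$$\sum_j(1-d_j)=2\chi(R)-q. \tag{2.2}$$

Fix a full formal arc system. It consists of disjoint graded arcs cutting $\mathbf S$ into discs with one closed marked point each. One arc joins each puncture to $\mathbf M$, and the others have both ends in $\mathbf M$.

Regard the punctures as orbifold points of order two. Let $\widetilde{\mathbf S}$ be the universal orbifold cover. Its deck group $\Gamma$ is a free product of copies of $\mathbb Z$ and $\mathbb Z/2$. We realize $\Gamma$ as a convex cocompact Fuchsian group, so that $\widetilde{\mathbf S}$ is the closed hyperbolic disc minus the limit set $\mathrm{Lim}$. The arcs lift to a tree $\mathcal T$ with vertex set $\widetilde{\mathbf M}$. The group acts freely on vertices, and each half-turn inverts one edge.

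Let $\mathsf A$ be the graded category whose objects are the edges of $\mathcal T$, with the identities and the angles as a basis of morphisms. Adjacent angles compose to their sum, and other products of angles vanish. Put
$$\Lambda=\bigoplus_{e,e'}\ \bigoplus_{h\in\Gamma}\mathsf A(e,he'),$$
where $e,e'$ run over orbit representatives. This is the graded skew-gentle algebra of the arc system (cf. [AP, QZZ]). A half-turn $r$ gives the special loop $(1+r)/2$. We identify $\Lambda$-modules with $\Gamma$-equivariant $\mathsf A$-modules.

The algebra $\Lambda$ is finite-dimensional. It has finite global dimension because every polygon has a boundary side. So it is smooth and proper, and $\mathcal D=\operatorname{per}\Lambda$ contains all finite-dimensional dg modules. An acyclic graded-projective dg module is contractible, since its cycles are infinite syzygies. Hence graded-projective dg modules compute morphisms in $\mathcal D$.

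Filtering by powers of the radical shows that the class of a dg module does not depend on its differential. It follows that the indecomposable projectives form a basis of $K_0(\mathcal D)$, whose rank is
$$n=2g-2+b+m+2p .$$

## 3. Graded marked surfaces with binary

### 3.1. Objects and morphisms

A *graded path* $L$ is a finite or bi-infinite reduced path in $\mathcal T$, with shifts $n_e$ of its edges that give degree one to the angle at each interior vertex. These angles are the components of a differential on $X_L=\bigoplus_{e\in L}\mathsf A(-,e)[n_e]$. We also view $L$ as the graded hyperbolic geodesic with the same ends.

We consider only paths on which the stabilizer $\Gamma_L$ has finitely many orbits. Thus $\Gamma_L$ is trivial, $\mathbb Z/2$, $\mathbb Z$ or the infinite dihedral group $D_\infty$.

A finite subtree of $\mathcal T$ is an arc system in a disc. The standard description of the derived category of type $A$ [HKK, OPS] gives the following for finite paths.

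**(A1)** The space $E(L,L')=H^*\operatorname{Hom}(X_L,X_{L'})$ is one-dimensional if there is an oriented intersection from the geodesic $L$ to the geodesic $L'$, and its degree is the index. It is one-dimensional of degree $s$ if $L'=L[-s]$. Otherwise it vanishes.

**(A2)** Up to shifts, the three paths joining three vertices form an exact triangle. Two crossing paths form an exact triangle with the direct sum of either pair of opposite sides of their quadrilateral.

Distinct periodic paths have finite overlap. By truncation, (A1) therefore holds for all our paths, unless $L$ and $L'$ have the same infinite underlying path.

For $H\subset\Gamma_L$ of finite index and a finite-dimensional $H$-module $W$, put
$$X(L,H,W)=\operatorname{Ind}_H^\Gamma(X_L\otimes W)\in\mathcal D,\qquad X(L,W)=X(L,\Gamma_L,W).$$
If $W$ is a character and the half-turn $r\in H$ inverts the edge $e$, the *tag* at $r$ is $\tau=(-1)^{n_e}W(r)$.

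**Lemma 3.1** (cf. [AP, QZZ]). *Every indecomposable object of $\mathcal D$ is some $X(L,W)$ with $W$ indecomposable.*

*Proof.* For $p=0$ this is the classification by strings and bands [HKK, Theorem 4.3], which also gives uniqueness of $(L,W)$ up to $\Gamma$.

Otherwise, apply that classification to a torsion-free subgroup $\Gamma'$ of index two. An indecomposable $X$ is a summand of $\operatorname{Ind}\operatorname{Res}X$, hence of $\operatorname{Ind}Y$ for some string or band $Y$ with data $(L,V)$. Here $\operatorname{Ind}Y=X(L,\operatorname{Ind}V)$.

If $Y$ is not isomorphic to its conjugate, then $\operatorname{Ind}Y$ is indecomposable. If it is, then $\Gamma_L\not\subset\Gamma'$ and $V$ is conjugation-invariant. So $\operatorname{Ind}V=W_1\oplus W_2$, and each $X(L,W_i)$ is indecomposable because it restricts to $Y$. ∎

Finite-dimensional $D_\infty$-modules are $\mathbb Z/2$-equivariant torsion sheaves on $\mathbb G_m$. They form homogeneous tubes with two-dimensional simples, and two tubes of rank two whose simples are the four characters. So the rigid indecomposables are the characters, and modules with only scalar endomorphisms have dimension at most two.

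**Lemma 3.2.** *The space $\operatorname{Hom}^*(X(L,H,W),X(L',H',W'))$ is a direct sum of contributions of the pairs $(L,hL')$, for $h\in H\backslash\Gamma/H'$. Rename $hL'$ as $L'$ and put $K=H\cap H'$.*

1. *If $L'=L[-s]$ is infinite, the contribution is $H^{*-s}(K;\operatorname{Hom}(W,W'))$.*
2. *Otherwise $|K|\le2$, and the contribution is $(E(L,L')\otimes\operatorname{Hom}(W,W'))^K$.*
3. *Let $W,W'$ be characters with tags $\tau,\tau'$ at a half-turn $r\in K$. A non-zero contribution in degree $d$ forces $\tau\tau'=(-1)^d$. In case (2) the converse holds when $E^d(L,L')\ne0$.*

*Proof.* By Frobenius reciprocity and Mackey's formula, the contribution is the cohomology of $\operatorname{Hom}_{\mathsf A}(X_L\otimes W,X_{L'}\otimes W')^K$. This gives (2). The endomorphism complex of an infinite $X_L$ is $\prod_{\text{edges}}\mathbf k\to\prod_{\text{vertices}}\mathbf k$. This is the cochain complex of a line on which $K$ acts properly, which gives (1).

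In case (2), $r$ permutes the natural basis of $\operatorname{Hom}(X_L,X_{L'})$ and fixes only $\mathrm{id}_e$. Its supertrace is thus $(-1)^{n_e-n'_e}$. So it acts on the line $E^d(L,L')\otimes\operatorname{Hom}(W,W')$ by $(-1)^d\tau\tau'$. In case (1) we have $W(r)W'(r)=(-1)^s\tau\tau'$, and $r$ acts on $H^j(\mathbb Z;\mathbf k)$ by $(-1)^j$. This proves (3). ∎

In particular, a crossing away from the fixed points of half-turns gives non-zero morphisms in both directions, of degrees $d$ and $1-d$. We call such a crossing *free*.

### 3.2. Arcs on the surface with binary

Following [QZZ], let $\mathbf S^{\rm b}$ be obtained by removing a small disc around each puncture $P$. The new boundary circle is a *binary*. It carries an open marked point $m_P$, in the direction $z>0$, and a closed one $y_P$. Let $\mathrm D^2$ be the group generated by the squares of the Dehn twists about the binaries.

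From now on, an *arc* is a graded, simple, non-contractible arc in $\mathbf S^{\rm b}$ between open marked points. It is *admissible* unless it is a loop at some $m_P$ parallel to the binary.

A ray of phase $\theta$ at $P$ has direction $e^{2\pi i\theta}$. To make it end at $m_P$, choose a real number $x\equiv\theta \pmod 1$ and unwind its argument from $2\pi x$ to $0$. We call $x$ the *position* of the end and $\tau=(-1)^{\theta-x}$ its *tag*. Every end at $m_P$ arises in this way, and a Dehn twist changes $x$ by $\pm1$. Ends with distinct positions are disjoint exactly when these lie in an open interval of length one. For $x<x'<x+1$, the angle at $m_P$ goes from the first end to the second and has index
$$d=\theta-\theta'+x'-x=\lceil\theta-\theta'\rceil,\qquad\text{so that}\quad(-1)^d=\tau\tau'. \tag{3.1}$$

Let $\gamma$ be admissible. Collapse the binaries and lift $\gamma$ to $\widetilde{\mathbf S}$. Let $H$ be generated by the half-turns about its ends, if there are any. The $H$-translates of the lift form an embedded graded curve $c_\gamma$, isotopic to a graded path $L$. Let $W$ be the character of $H$ with the tags of $\gamma$, and put
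$$X_\gamma=X(L,H,W).$$
This object is invariant under isotopy and under $\mathrm D^2$.

**Lemma 3.3.** *Let $\gamma,\gamma'$ be admissible arcs that are equal, or transverse with finitely many crossings. If every oriented intersection from $\gamma$ to $\gamma'$ has index $\le0$, then $\operatorname{Hom}^{>0}(X_\gamma,X_{\gamma'})=0$.*

*Proof.* Collapse the binaries so that all positions are close to $0$. Suppose that $c=c_\gamma$ and a translate $c'$ of $c_{\gamma'}$ contribute in degree $d$. If $c=c'$, then $d=0$. Otherwise we claim that there is an oriented intersection of index $d$ from $c$ to $c'$.

In case (2) of Lemma 3.2, push the ends of $c$ slightly along the boundary, so that angles from $c$ to $c'$ become crossings. By (A1) the ends of the two curves are now linked. Removing bigons leaves one of the original crossings, and its index is $d$.

In case (1) the curves must meet. Suppose not, and take half-turns $r,r'$ preserving $c,c'$. Among curves with these two ends we have the order $c<c'<r'c=r'rc$. Then no positive power of the translation $r'r$ preserves $c$, contradicting $[\Gamma_L:H]<\infty$. Now pass to the quotient annulus of a common translation, and remove bigons until two crossings remain. Their indices are $s$ and $s+1$, and $d$ is one of these. This proves the claim.

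If this intersection is not a fixed point, it projects to an oriented intersection from $\gamma$ to $\gamma'$. If it is, then $\tau\tau'=(-1)^d$ by Lemma 3.2(3). By (3.1), the angle at $m_P$ then goes from $\gamma$ to $\gamma'$ and has index $d$, because an angle in the other direction would have index $1-d$. In both cases $d\le0$. ∎

Let $\mathbb L$ be the rational local system of orientations of $\eta$. Write $\mathbf M^{\rm b}$ and $\mathbf Y^{\rm b}$ for the sets of open and closed marked points of $\mathbf S^{\rm b}$.

**Lemma 3.4.** *There is a surjective linear map $\xi:H_1(\mathbf S^{\rm b},\mathbf M^{\rm b};\mathbb L)\to K_0(\mathcal D)_{\mathbb Q}$ with $\xi[\gamma]=[X_\gamma]$ for all admissible $\gamma$.*

*Proof.* Let $Q_e$ be the projective of an edge $e$. It splits as $Q_e^+\oplus Q_e^-$ if $e$ is inverted by a half-turn. A free $H$-orbit of edges of $L$ contributes $(-1)^{n_e}[Q_e]$ to $[X_\gamma]$. An end at a binary contributes
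$$\tfrac12(-1)^{n_e}[Q_e]+\tfrac12\tau([Q_e^+]-[Q_e^-]).$$
The terms without $\tau$ express the twisted chain $\gamma$ in the arcs of the initial system, with an arc to a puncture sent to $\frac12[Q_e]$. The sum of the tags at $P$ is the coefficient of $m_P$ in $\partial[\gamma]$. Both parts are linear in $[\gamma]$. Every indecomposable projective is some $X_\gamma$, so $\xi$ is onto. ∎

## 4. Silting arc systems

### 4.1. The classification

**Definition 4.1.** A *non-positive system* is a set of arcs with disjoint interiors, pairwise non-isotopic as ungraded arcs, all of whose angles have index $\le0$. It is *full* if every complementary region is a disc with one closed marked point. It is a *silting arc system* (SAS) if every region is either such a disc or a monogon enclosing one binary and nothing else. In the latter case the binary is *vacant*.

Two objects $X(L,W)$ and $X(L[-s],W')$ are *twins* if $W,W'$ are characters that differ at exactly one end of $L/\Gamma_L$. They are *identical twins* if $s=0$. For a system $\mathbb A$, let $T_{\mathbb A}$ be the basic object with the same indecomposable summands as $\bigoplus_{\gamma\in\mathbb A}X_\gamma$.

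**Theorem 4.2.**

1. *A presilting object with at least $n$ non-isomorphic indecomposable summands is silting.*
2. *The map $\mathbb A\mapsto T_{\mathbb A}$ is a surjection from SASs modulo $\mathrm D^2$ to isomorphism classes of basic silting objects.*
3. *Let $\mathbb A$ lie over $T$. For each pair $X^\pm$ of identical twins in $T$, it has a loop $\ell$ around a binary with $X_\ell=X^+\oplus X^-$. Inside $\ell$ there is no arc, or one arc with object $X^+$, or one with object $X^-$. The other arcs correspond bijectively to the other summands. These independent threefold choices parametrize the fibre over $T$.*

### 4.2. Proof of Theorem 4.2

**Step 1: counting arcs.** Let $\mathbb A$ be non-positive. By (2.2), a complementary region without closed marked points would be a monogon or a bigon, and both are excluded. So every region contains a closed marked point. The Euler characteristics of the regions add up to $\chi(\mathbf S^{\rm b})+|\mathbb A|$, and $n=|\mathbf Y^{\rm b}|-\chi(\mathbf S^{\rm b})$. Hence $|\mathbb A|\le n$, with equality exactly when $\mathbb A$ is full.

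Suppose a loop at $m_P$ has an angle of index $d$. After collapsing the binaries, the opposite corner at $P$ has index $1-d$. If that corner belongs to a monogon with $q$ punctures, then $d=2-q$ by (2.2). So $q\ge2$ for a loop in $\mathbb A$. In particular all arcs of $\mathbb A$ are admissible, and $T_{\mathbb A}$ is presilting by Lemma 3.3.

**Step 2: from presilting objects to arcs.** Let $T$ be basic and presilting. By Lemmas 3.1 and 3.2(1), each summand is $X(L,W)$ with $\Gamma_L\not\cong\mathbb Z$ and $W$ a character. There are no free crossings. So the summands project to simple geodesic arcs between marked points and punctures, and these are equal or have disjoint interiors.

The tag of an end at a puncture determines its position modulo $2$, and shifts do not change this position. Lemma 3.2(3) and (3.1) give the following rule.

$(*)$ *If ends of $X$ and $X'$ at a puncture have positions $x<x'<x+1$, then $\operatorname{Hom}^d(X,X')\ne0$ for $d=\theta-\theta'+x'-x$.*

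Consider two summands on the same geodesic. Their characters differ, since otherwise one is a shift of the other. They cannot differ at both ends, since Lemma 3.2(1) would give morphisms of degrees $1+s$ and $1-s$. So they are twins, and no third summand lies on this geodesic. Its two ends are distinct points, for otherwise $(*)$ gives the twins endomorphisms of degrees $d$ and $1-d$.

The positions at $P$ lie in a closed half of the circle $\mathbb R/2\mathbb Z$. Otherwise all gaps between them are less than $1$, and $(*)$ gives a cycle of morphisms whose degrees add up to $2$. Lift the positions to an interval $[x_0,x_0+1]$.

If both extremes occur, they belong to twins $X$ and $X'$, in that order. Put $s=\theta-\theta'$. If there is a third end at $P$, applying $(*)$ twice gives $s+1\le0$. If not, we can choose the half-circle so that $s\le0$. There are two cases.

- If $s\le-1$, move $X'$ to a parallel arc of slightly smaller position. The two angles between the twins then have indices $s+1$ and $s$.
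- If $s=0$, keep either twin. Replace the other by the loop $\ell$ that runs closely around it and encloses $P$. The new angles have index $0$. Also $X_\ell=X\oplus X'$, because the group $H$ of $\ell$ has index two in $\Gamma_L$.

Now the positions at each puncture lie in an open interval of length one, so we obtain disjoint arcs on $\mathbf S^{\rm b}$. Every other angle gives a non-zero morphism between summands of $T$, by $(*)$ or (A1), and so has index $\le0$. We have built a non-positive system $\mathbb A$ with $T_{\mathbb A}=T$, with as many arcs as $T$ has summands. By Step 1 there are at most $n$ summands, and $\mathbb A$ is full if there are $n$.

**Step 3: the fibres.** Let $\mathbb A$ be full. The surface retracts onto its arcs, so by Lemma 3.4 the $n$ classes $[X_\gamma]$ form a basis of $K_0(\mathcal D)_{\mathbb Q}$.

Collapse the binaries, and suppose a loop $\ell$ bounds a once-punctured monogon. By Step 1 its corner is an angle of $\mathbb A$, and this has index $0$ by (2.2). By fullness the monogon contains exactly one arc, which divides the corner into two angles of index $0$. This is the second case of Step 2.

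After removing these loops, the remaining arcs can be straightened simultaneously to geodesics or parallel copies of geodesics. Parallel arcs are twins, since their classes are independent. The angle at the end where they differ has index $s+1\le0$. This is the first case of Step 2, and the inequality determines the order of the twins.

At each puncture the positions are known modulo $2$ and lie in an open interval of length one. They are thus determined up to a common even translation, which is the action of $\mathrm D^2$. So $T_{\mathbb A}$ determines $\mathbb A$ modulo $\mathrm D^2$, apart from the choice of one identical twin in each pair.

Finally, an SAS becomes full on adding one arc in each vacant monogon, graded so that both angles at the corner have index $0$. This does not change $T_{\mathbb A}$. It remains to prove that $T=T_{\mathbb A}$ generates $\mathcal D$ when $\mathbb A$ is full.

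**Step 4: generation.** The geodesic arcs of $T$ cut $\mathbf S$ into discs without interior punctures. Let $X=X(L,W)$ be indecomposable in the category $\mathcal Z$ of (S3). It has no free crossing with $T$, so it projects to a side or a diagonal of one of these discs.

Moreover, $W$ is a character. Otherwise $\Gamma_L=D_\infty$, and every half-turn in $\Gamma_L$ has both eigenvalues on $W$. The arcs of $T$ form a connected graph containing $\mathbf M$, so a geodesic of $T$ crosses $L$ at a fixed point. Lemma 3.2(2) then gives morphisms of degrees $d$ and $1-d$, which is impossible. Thus $\mathcal Z$ has finitely many indecomposables up to shift.

Suppose $\operatorname{thick}T\ne\mathcal D$. By (S3), the shifts of an indecomposable object of the quotient are pairwise non-isomorphic. So $\mathcal Z$ has infinitely many indecomposables, and it contains infinitely many shifts of some indecomposable $X$. This forces
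$$\operatorname{Hom}^*(T,X)=0\quad\text{or}\quad\operatorname{Hom}^*(X,T)=0. \tag{4.1}$$
The summands of $T$ span $K_0(\mathcal D)_{\mathbb Q}$, so $\chi(X,X)=0$. By Lemma 3.2, the two ends of $X$ then lie at the same point.

Some end of $T$ lies strictly inside the sector between them. Otherwise the geodesic loop $X$ could be pushed through this sector into one of the discs, and would be trivial. At a point of $\mathbf M$, this end gives angles from $X$ to $T$ and from $T$ to $X$. At a puncture, let $x<x'<x+1$ be the positions of $X$. The end of $T$ has a position $y$ in $(x,x')$ or in $(x+1,x'+1)$. Apply $(*)$ to $x<y<x'$ or to $x'<y<x+2$. In every case there are morphisms in both directions, contradicting (4.1). ∎

## 5. Finite hearts

**Theorem 5.1.** *Let $(Z,\mathcal P)\in\mathrm{Stab}(\mathcal D)$. For all but countably many $\theta$, we have $\mathcal P(\theta,\theta+1]=\mathcal H_T$ for a silting object $T$.*

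### 5.1. Mass and size

The *size* of an object is $|X|=\dim\operatorname{Hom}^*(X,\Lambda/\operatorname{rad}\Lambda)$. It is subadditive on triangles and bounds the class $[X]$. For $X(L,H,W)$ it counts the indecomposable projective terms.

**Lemma 5.2.** *Objects of bounded mass have bounded size.*

*Proof.* By the support property, such objects have boundedly many stable factors. These lie in finitely many classes, hence have finitely many phases modulo $1$. So it suffices to bound the size of the stable objects $X(L,W)$ of one phase.

Between these objects, the only morphisms of degree $\le0$ are scalar endomorphisms. Hence $\dim W\le2$ and there are no free crossings. Their geodesics therefore project to simple arcs and simple closed curves with disjoint interiors. Any such family is finite. ∎

### 5.2. Geodesic currents

For vertices $u\ne v$ of $\mathcal T$, let $X_{uv}=X(L,1,\mathbf k)$, where $L$ joins $u$ to $v$ and has any grading. Put $d_\theta(u,v)=\rho_\theta(X_{uv})$ and $d_\theta(u,u)=0$. By (A2), $d=d_\theta$ is a $\Gamma$-invariant pseudometric on $\widetilde{\mathbf M}$, and
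$$d(u_2,u_3)+d(u_4,u_1)\le d(u_1,u_3)+d(u_2,u_4) \tag{5.1}$$
for cyclically ordered $u_1,\dots,u_4$. Call $d$ *proper* if pairs of bounded $d$-distance have bounded distance in $\mathcal T$.

**Proposition 5.3.** *Let $d$ be an invariant pseudometric satisfying (5.1). If $d$ is not proper, there is a hyperbolic $h\in\Gamma$ such that $d(u,h^Nu)$ is bounded in $N$ for each vertex $u$.*

*Proof.* **The current.** Let $C$ be the union of $\mathrm{Lim}$ and the lifts of the closed marked points of $\mathbf S$. It is a closed subset of the circle. The sets $C\cap(u,v)$, for $u,v\in\widetilde{\mathbf M}$, form a basis of compact open sets. Give the set of geodesics from $C\cap(u_1,u_2)$ to $C\cap(u_3,u_4)$ the weight
$$\tfrac12\big(d(u_1,u_3)+d(u_2,u_4)-d(u_2,u_3)-d(u_4,u_1)\big)\ge0 .$$
The weight is additive when either interval is subdivided. So it extends to an invariant Radon measure $\mu$ on geodesics with ends in $C$. The geodesics crossing $uv$ have measure $d(u,v)$.

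Let $\mathcal N$ be the set of geodesics with ends in $\mathrm{Lim}$ that cross no geodesic of $\operatorname{supp}\mu$. It is closed and invariant.

**The set $\mathcal N$ is not empty.** Modulo $\Gamma$, the convex hull of $\widetilde{\mathbf M}$ is compact apart from $m$ spikes. A geodesic $uv$ goes far into spikes only at its two ends. Since $d$ is not proper, a cocompact set therefore contains arbitrarily long segments crossed by bounded measure. Subdividing them, we find segments whose lengths tend to infinity and whose crossing measures tend to zero.

After translation, a subsequence converges to a geodesic with ends in $\mathrm{Lim}$. If a geodesic of $\operatorname{supp}\mu$ crossed the limit, a fixed set of positive measure would cross almost all these segments. So the limit lies in $\mathcal N$.

**The set $\mathcal N$ contains a lamination.** Let $\mathcal K\subset\mathcal N$ be a class of the equivalence relation generated by crossing. Let $\alpha$ be a boundary geodesic of its closed convex hull. It exists because $\mathrm{Lim}$ is not the whole circle.

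A geodesic that crosses no member of $\mathcal K$ has all of $\mathcal K$ on one side, so it does not cross $\alpha$. Members of $\mathcal K$ do not cross $\alpha$ either. Thus $\alpha\in\mathcal N$, and $\alpha$ crosses no member of $\mathcal N$.

The closure of $\Gamma\alpha$ is therefore a lamination in $\mathcal N$. Its quotient by a torsion-free subgroup of finite index is compact, and contains a minimal sublamination $\lambda$.

**A closed geodesic crossed by measure zero.** If $\lambda$ is a closed geodesic, let $\beta$ be a lift of it. Otherwise, a complementary region of $\lambda$ containing a funnel has a crown [CB, Chapter 4]. This is an annulus bounded by a closed geodesic on one side and by a finite cycle of asymptotic leaves on the other. Let $\beta$ be a lift of that closed geodesic.

A geodesic of $\operatorname{supp}\mu$ crossing $\beta$ cannot leave the lifted crown. So it ends at one of the countably many ideal vertices of the crown. Such a vertex $\zeta$ has trivial stabilizer, since no leaf of $\lambda$ spirals onto a closed geodesic.

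The geodesics ending at $\zeta$ have measure zero. To see this, let $J$ be a compact subset of the circle not containing $\zeta$. As $\zeta$ is a conical limit point, there are distinct $h_j\in\Gamma$ such that $h_j\zeta$ and $h_jJ$ converge to two different points. A subsequence of the sets $h_j(\{\zeta\}\times J)$ is disjoint and lies in a compact set of geodesics. These sets have equal measure, which must be zero.

In both cases the geodesics crossing $\beta$ have measure zero. Let $h\in\Gamma$ translate along $\beta$. Almost every geodesic separating $u$ from $h^Nu$ meets the perpendicular to $\beta$ from $u$ or from $h^Nu$. The geodesics meeting one such perpendicular have finite measure, because $u\notin C$. This measure is independent of $N$. ∎

### 5.3. Proof of Theorem 5.1

If $d_\theta$ is not proper, Proposition 5.3 gives an element $h$. The same $h$ cannot occur for two values of $\theta$ that are distinct modulo $1$. Otherwise the objects $X_{u,h^Nu}$ would have bounded mass by (2.1), while their sizes are unbounded, contradicting Lemma 5.2. Since $\Gamma$ is countable, $d_\theta$ is proper for all but countably many $\theta$.

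Fix such a $\theta$ for which no semistable object has phase $\theta$. This excludes only countably many further values. Then $\rho_\theta$ is additive and positive on $\mathcal H=\mathcal P(\theta,\theta+1]$. We claim that it is bounded away from zero on stable objects.

If not, there are stable $X=X(L,W)$ with $\rho_\theta(X)\to0$. They have infinitely many classes, hence unbounded size. As $\dim W\le2$, the number of edges of $L/\Gamma_L$ is unbounded.

Form $X'$ from $X$ by deleting the components of the differential at zero, one or two orbits of vertices. If $\Gamma_L=\mathbb Z$, use any one orbit. Otherwise use the endpoints of the edges inverted by $\Gamma_L$. Then $X'$ has a summand $X_{uv}$, where the path $uv$ represents all but at most two edges of $L/\Gamma_L$.

Let $N$ be the image of the deleted components. Consecutive components compose to zero. So $N$ is a dg submodule, with zero differential, of both $X$ and $X'$, and $X/N=X'/N$. Moreover, $N$ is a sum of at most four shifted modules, each induced from the image of an angle. There are finitely many such modules. Thus
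$$d_\theta(u,v)\le\rho_\theta(X')\le\rho_\theta(X)+2\rho_\theta(N)$$
is bounded. This contradicts properness and proves the claim.

Hence $\mathcal H$ has finite length, and so has $n$ simples. By (S2) and Theorem 4.2(1), there is a silting object $T$ with $\mathcal H\subset\mathcal H_T$. The two hearts are then equal. ∎

## 6. Quadratic differentials as stability conditions

### 6.1. Signed quadratic differentials

Let $B$ be the Teichmüller space of the following data.

- A compact Riemann surface $C$, with a point $p_i$ for each boundary component of $\mathbf S$ and a point for each puncture.
- A non-zero tangent vector $v_i$ at each $p_i$.
- An isotopy class of identifications of $\mathbf S$ with the real blow-up of $C$ at the $p_i$, respecting punctures and sending a chosen open marked point on each boundary component to the direction of $v_i$.

If $2g-2+b+p>0$, then $B\cong\mathrm{Teich}_{g,b+p}\times\mathbb C^b$, with fibre coordinates $\log v_i$. For the once-punctured disc $B$ is a point, and for the annulus it is $\mathbb C$. In all cases $B$ is a contractible Stein manifold with a universal curve. Fix a square root $N_P$ of the tangent line bundle at each puncture $P$.

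Let $l_i$ be the integer such that $\eta$ is homotopic near $p_i$ to the foliation of $z^{-l_i}dz^2$. Then $\eta$ topologically trivializes the line bundle
$$\mathcal L=K_C^{2}\Big(\sum l_ip_i+\sum P\Big).$$
So it defines an $\mathcal O$-torsor $\mathcal E$ on the universal curve, whose sections are the logarithms of nowhere vanishing local sections of $\mathcal L$. On the punctured curve, a section $f$ of $\mathcal E$ amounts to a nowhere vanishing differential $\varphi=\exp f$, together with a class of homotopies from $\eta$ to its horizontal foliation.

**Definition 6.1.** A point of $\mathrm{FQuad}^{\pm}(\mathbf S)$ consists of a point of $B$, vectors $t_P\in N_P$, and a meromorphic section $f$ of $\mathcal E$ on $C$ such that:

- $f$ has a pole of order $k_i$ at $p_i$, with leading coefficient $v_i^{k_i}$;
- $f$ has polar part $t_P^2/z$ at $P$;
- $f$ has no other poles.

We denote such a point by $\varphi$. The group $\mathbb C$ acts by $f\mapsto f+2\pi is$.

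For large $N$, the sections of $\mathcal E$ with poles of order at most $N$ at the $b+p$ points form an affine bundle over $B$, of rank $N(b+p)+1-g$. In its fibre product with $\bigoplus N_P$, Definition 6.1 imposes $\sum_i(N-k_i+1)+Np$ equations. We give $\mathrm{FQuad}^{\pm}(\mathbf S)$ the resulting reduced analytic structure. Since $\dim B=3g-3+2b+p$, every irreducible component has dimension at least $n$.

When $t_P\ne0$, blowing up $P$ gives a binary with $m_P$ in the direction $t_P^2$. The extensions of the framing over this binary differ by Dehn twists, and a loop of $t_P^2$ around $0$ acts as one twist. So the two square roots of $t_P^2$ correspond to the two extensions modulo $\mathrm D^2$. We fix this correspondence at one point and extend it by continuity.

We use the following results of [HKK, §§2.4–2.5].

- The metric completion of $\varphi$ is a flat surface of finite type and infinite area. It has an infinite-angle point for each direction of fastest decay, and a point of angle $\pi$ at each simple pole.
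- Conversely, a flat surface of finite type comes from a compact Riemann surface with a differential having meromorphic or exponential singularities.
- If $\varphi$ is *saddle-free*, meaning that it has no horizontal saddle connection, it decomposes into half-planes and finitely many horizontal strips. All but countably many rotations of any $\varphi$ are saddle-free.

Trajectories in the strips tend to directions of fastest growth, which are the open marked points.

Integration of $\sqrt\varphi$ defines $\Pi_\varphi:H_1(\mathbf S^{\rm b},\mathbf Y^{\rm b};\mathbb L)\to\mathbb C$. If $t_P=0$, we complete the definition by $\Pi_\varphi(\beta_P)=0$, where $\beta_P$ is the loop at $y_P$ around the binary. This suffices because $\partial\beta_P=\pm2y_P$. Poincaré–Lefschetz duality turns $\Pi_\varphi$ into a class in $H_1(\mathbf S^{\rm b},\mathbf M^{\rm b};\mathbb L)\otimes\mathbb C$. Put
$$Z_\varphi=\chi(\xi\Pi_\varphi,-).$$

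**Theorem 6.2.** *There is a $\mathbb C$-equivariant biholomorphism $\iota:\mathrm{FQuad}^{\pm}(\mathbf S)\to\mathrm{Stab}(\mathcal D)$ such that $\iota(\varphi)$ has central charge $Z_\varphi$.*

### 6.2. Proof of Theorem 6.2

**Step 1: saddle-free differentials.** Take straight lines of phases $\theta\le\theta'$ on one flat surface, running between open marked points. A crossing from the first to the second has index $\lceil\theta-\theta'\rceil\le0$. A neighbourhood of an open marked point covers the exterior of a Euclidean disc, and moving counterclockwise about that point means moving clockwise in the flat coordinate. So an angle has index $\theta-\theta'+\alpha$ with $\alpha\le0$. The same model shows that there are finitely many crossings. Hence:

$(**)$ *All oriented intersections from the first line to the second have index $\le0$.*

For saddle-free $\varphi$, choose one trajectory in each strip and give it phase $0$. Each complementary region contains one conical point, and the region of a simple pole is a monogon. By $(**)$ we obtain an SAS $\mathbb A(\varphi)$, defined modulo $\mathrm D^2$. Its vacant binaries are those with $t_P=0$. Let $z_\gamma\in\mathbb H$ be the period of the saddle connection across the strip of $\gamma$.

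The map $\varphi\mapsto(\mathbb A(\varphi),(z_\gamma))$ is a bijection onto pairs of an SAS modulo $\mathrm D^2$ and a point of $\mathbb H^{\mathbb A}$. Its inverse is the usual gluing construction [HKK]:

- take a strip of period $z_\gamma$ for each arc;
- insert $-d$ half-planes at each corner of index $d$;
- attach an infinite sequence of half-planes on each side of each closed marked point;
- fold the side of a strip that faces a vacant binary.

The graded arcs determine the framing. The numbers of marked points and the winding numbers determine the types of the singularities.

The period of a path is the signed sum of the $z_\gamma$ over its crossings with the arcs. Therefore
$$Z_\varphi=\sum_{\gamma\in\mathbb A(\varphi)}z_\gamma\,\chi(X_\gamma,-). \tag{6.1}$$
So $Z_\varphi$ sends the simples of $\mathcal H_T$ into $\mathbb H$, where $T=T_{\mathbb A(\varphi)}$.

Let $S^\pm$ be the simples dual to a pair of identical twins. Let $\ell$ be the corresponding loop and $\delta$ the arc inside it, if any. The three choices in Theorem 4.2(3) give
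$$(Z_\varphi(S^+),Z_\varphi(S^-))=(z_\ell,z_\ell),\quad(z_\ell+z_\delta,z_\ell),\quad(z_\ell,z_\ell+z_\delta). \tag{6.2}$$
Every other simple has the central charge $z_\gamma$ of its arc.

**Step 2: the bijection.** Let $\varphi$ be arbitrary. Whenever $e^{-2\pi i\theta}\varphi$ is saddle-free, let $T_\theta$ be its silting object. Its arcs are lines of phase $\theta$ for $\varphi$. By $(**)$, Lemma 3.3 and (6.1), Lemma 2.1 applies to $Z_\varphi$ and $(T_\theta)$. This defines $\iota(\varphi)$, and $\iota$ is $\mathbb C$-equivariant.

Suppose $\iota(\varphi)=\iota(\varphi')$. After a common rotation, both are saddle-free. The heart determines $T$. By (6.2), the central charge determines the choice at each pair of identical twins, and then all the $z_\gamma$. Theorem 4.2(3) and Step 1 give $\varphi=\varphi'$.

Now let $\sigma=(Z,\mathcal P)$ be any stability condition. By Theorem 5.1, after a rotation its heart is some $\mathcal H_T$ and $Z$ takes no non-zero real value. Then each pair $(Z(S^+),Z(S^-))$ has one of the forms (6.2). Theorem 4.2 and Step 1 give $\varphi$ with $\iota(\varphi)=\sigma$.

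**Step 3: the central charge is holomorphic.** Work near a point $\varphi_0$. Consider a period along a path that does not end at a binary with $t_P(\varphi_0)=0$. It is holomorphic, since the integrand decays exponentially at the ends, uniformly in $\varphi$.

It remains to treat $\beta_P$ when $t_P(\varphi_0)=0$. Write $\varphi=\exp(t^2/z+2a(z))\,dz^2/z$, with $a$ holomorphic in $z$ and in the parameters. Substituting $z=t^2\zeta$ gives
$$\Pi_\varphi(\beta_P)=t\int\exp\Big(\frac1{2\zeta}+a(t^2\zeta)\Big)\frac{d\zeta}{\sqrt\zeta}.$$
The contour is a fixed loop around $0$, which leaves $0$ and returns to it along the negative real direction. The branch is fixed by the grading of $\beta_P$. This expression is holomorphic and vanishes at $t=0$, as required.

**Step 4: trajectories persist.** Let $\varphi_0$ be saddle-free. We show that each trajectory $\gamma\in\mathbb A(\varphi_0)$ deforms to an isotopic trajectory of every nearby $\varphi$. On compact parts this is continuous dependence on parameters.

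At an end of $\gamma$, suppose $f$ has a pole of order $k$. Use the coordinate $\omega=z^{-k}$ on the sector containing that end. Then
$$\sqrt\varphi=e^{G(\omega)}d\omega,\qquad G'(\omega)=c(\varphi)+o(1),$$
uniformly in $\varphi$, and we may assume $c(\varphi_0)>0$. For large $R$ and $\varphi$ near $\varphi_0$, we have $|\arg G'|<\pi/8$ on $\{\operatorname{Re}\omega>R\}$. A horizontal trajectory parametrized with $\dot\omega=e^{i\psi}$ satisfies
$$\dot\psi=-|G'|\sin(\psi+\arg G').$$
So the open conditions $\operatorname{Re}\omega>R$ and $|\psi|<\pi/4$ are preserved in forward time. They imply $\omega\to\infty$ and $\psi\to-\arg c(\varphi)$, so the trajectory tends to the corresponding open marked point.

Along $\gamma$ itself, the equation shows that $\psi$ tends to $0$ or $\pi$ modulo $2\pi$. The limit is $0$, because $\operatorname{Re}\omega\to+\infty$. Thus $\gamma$ eventually satisfies the two conditions, and so do nearby trajectories of nearby differentials.

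**Step 5: conclusion.** By Step 4, a saddle-free $\varphi$ near $\varphi_0$ has $\mathbb A(\varphi)\supset\mathbb A(\varphi_0)$. Both silting objects have $n$ summands, so they are the same object $T$. Shrink the neighbourhood so that $Z_\varphi$ sends the simples of $\mathcal H_T$ into $\mathbb H$ throughout. Any point of it becomes saddle-free after an arbitrarily small rotation. By equivariance, $\iota(\varphi)=(\mathcal H_T,Z_\varphi)$ on the whole neighbourhood.

By Step 3, $\iota$ is holomorphic near $\varphi_0$, and by equivariance it is holomorphic everywhere. Since $\iota$ is injective, the dimension bound of Section 6.1 shows that its source has pure dimension $n$. A holomorphic injection from a reduced space of pure dimension $n$ to an $n$-dimensional manifold is an open embedding [GR]. Hence $\iota$ is a biholomorphism. ∎

## 7. The global structure of stability spaces

We now prove the three parts of Theorem 1.2.

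### 7.1. Contractibility

Let $E=\sum(k_i-1)p_i$, a divisor of degree $m-b$. Definition 6.1 prescribes the polar parts of $f$ modulo $\mathcal O(E)$. If $m-b\ge2g-1$, then $H^1(C,\mathcal O(E))=0$ for every $C$. So solutions exist for every point of $B$ and all $t_P$, and locally they can be chosen holomorphically.

Thus $\mathrm{FQuad}^{\pm}(\mathbf S)$ is an affine bundle over the total space of $\bigoplus N_P$. Its rank is $h^0(\mathcal O(E))=m-b+1-g$. Over a contractible Stein manifold, vector bundles are trivial by the Oka–Grauert principle, and affine bundles have sections by Cartan's Theorem B. Therefore
$$\mathrm{Stab}(\mathcal D)\cong B\times\mathbb C^{\,p+m-b+1-g}.$$
Together with the description of $B$, this proves (1). ∎

### 7.2. Types $D$ and $\widetilde D$

Type $D_n$ corresponds to the once-punctured disc with $n-1$ open marked points. Put the puncture at $0$ and $p_1$ at $\infty$, and rescale $x$ to normalize the leading coefficient. After rescaling $t$, Definition 6.1 gives exactly the differentials
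$$\varphi=\exp\Big(2\big(x^{n-1}+a_{n-2}x^{n-2}+\dots+a_0\big)-\frac{t^2}{2x}\Big)\frac{dx^2}{x},\qquad(a_0,\dots,a_{n-2},t)\in\mathbb C^n .$$
These parameters are those of the universal unfolding
$$F=x^{n-1}+xy^2+a_{n-2}x^{n-2}+\dots+a_0+ty$$
of the $D_n$ singularity. Up to a constant, $\sqrt\varphi$ is the Gaussian integral of $e^F\,dx\wedge dy$ in the variable $y$. So the central charges are oscillatory integrals, as in type $A$ [BQS, HKK].

Type $\widetilde D_n$ corresponds to the twice-punctured disc with $n-2$ open marked points. With the punctures at $0$ and $1$, the differentials are
$$\varphi=\exp\Big(e^{c}x^{n-2}+a_{n-3}x^{n-3}+\dots+a_0+\frac{t_0^2}{x}+\frac{t_1^2}{x-1}\Big)\frac{dx^2}{x(x-1)},$$
with $(c,a_0,\dots,a_{n-3},t_0,t_1)\in\mathbb C^{n+1}$. This proves (2). ∎

### 7.3. Genus one

Let $g=1$, $p=0$ and $k_i=1$ for all $i$. Let $\eta$ be the restriction of a line field on the closed torus. Write $C=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and $\varphi=e^{w}dz^2$. Then $w$ is a meromorphic function on $\mathbb C$ with simple poles of residue $v_i$ over $p_i$. It has additive periods $2\pi ia$ and $2\pi ia'$, where the integers $a,a'$ are determined by $\eta$. By Legendre's relation, such a $w$ exists exactly when
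$$\sum_i v_i=a\tau-a',$$
and it is then unique up to a constant.

Choose $\eta$ with $(a,a')\ne(0,0)$, and write $v_i=(a\tau-a')e^{x_i}$. By Theorem 6.2, $\mathrm{Stab}(\mathcal D)$ is a principal $\mathbb C$-bundle over
$$\mathrm{Teich}_{1,b}\times\Big\{x\in\mathbb C^b:\ \sum_i e^{x_i}=1\Big\}.$$
For $b=1$ the second factor is infinite and discrete. For $b\ge2$ it is the maximal abelian cover of the complement of $b$ hyperplanes in general position in $\mathbb C^{b-1}$. By Hattori's theorem [H], this complement is homotopy equivalent to the $(b-1)$-skeleton of the $b$-torus. The cover is therefore homotopy equivalent to the $(b-1)$-skeleton of the cubical tiling of $\mathbb R^b$, which has the homotopy type of an infinite wedge of $(b-1)$-spheres. This proves (3). ∎
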